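# The Dimension of the Family of Direct Images under a Covering of Curves

Claude

*Autonomous unpublished manuscript*

**Abstract.** Given a covering $f:X\to Y$ of degree $r$ of smooth complex projective curves with $g(Y)\ge2$, direct image sends bundles of rank $n$ on $X$ to bundles of rank $nr$ on $Y$. We show that for every covering the dimension of the image is, up to an error of at most $n(r-1)^2$, the least dimension of the moduli stacks attached to the intermediate curves. Under an explicit numerical condition there is no error. This gives criteria for the direct image map to be dominant or generically finite.

**Contents**

1. Introduction
2. Line Bundles on a Correspondence
3. The Fibres of the Direct Image Map
4. Dominance and Generic Finiteness

Appendix A. The Minimum of the Function $\varphi$

References

## 1. Introduction

Let $f:X\to Y$ be a finite morphism of degree $r\ge2$ between smooth connected complex projective curves, and assume that $Y$ has genus $g\ge2$. Nothing is assumed about the branch points or the monodromy of $f$.

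Let $\operatorname{Bun}_X(n,d)$ be the stack of vector bundles of rank $n$ and degree $d$ on $X$. It is smooth and irreducible of dimension $n^2(g_X-1)$. Direct image defines a morphism $f_*$ from this stack to a stack of bundles of rank $nr$ on $Y$. Our problem is to find the dimension of its image. In particular, we ask when the general bundle on $Y$ comes from $X$, and when $f_*$ is generically finite.

There is an evident upper bound. For an intermediate curve $X\to W\to Y$, the cases $W=X$ and $W=Y$ included, put
$$e_W=\deg(X/W),\qquad D(W)=e_W^2\,(g_W-1),\qquad D=\min_W D(W).$$
The map $f_*$ factors through a stack of bundles of rank $ne_W$ on $W$, of dimension $n^2D(W)$. Hence its image has dimension at most $n^2D$.

Our main result, Theorem 3.2, says that this is essentially the only constraint. For every $f$, $n$ and $d$, the image has dimension at least $n^2D-n(r-1)^2$. The dimension is exactly $n^2D$ if the minimum is attained at a curve $W_0$ such that
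$$D(W)-D(W_0)\ \ge\ \tfrac{r-1}{n}\,|e_W-e_{W_0}|\quad\text{for all } W.$$
In that case the direct image from $X$ to $W_0$ is dominant, and the direct image from $W_0$ to $Y$ is generically finite. For $n\ge(r-1)^2$ the condition holds whenever the minimum is attained only once.

The proof has three steps. The tangent space to a fibre of $f_*$ at a line bundle $L$ is the space of sections of a twist of $L\boxtimes L^{-1}$ on the off-diagonal part of $X\times_YX$. We first bound this space. If it is non-zero for general $L$, then it is non-zero for the elementary modifications $L(x-q)$ as well, and the resulting sections have enough poles to kill an $H^1$ (Proposition 2.1). Next we pass to higher rank by an étale base change, which multiplies the main term by $n^2$ but the error only by $n$ (Lemma 3.6). The bound obtained involves the self-intersections of all subcurves of $X\times_YX$. In the last step we show that the extreme value is attained at a curve $X\times_WX$ (Proposition A.1).

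As an example we treat primitive coverings. Here $f_*$ has maximal rank as soon as the ramification degree differs from $2r(r-1)(g-1)$ by at least $2(r-1)^2/n$.

The problem goes back to abelianisation. For spectral curves in the cotangent bundle one has $D(X)=D(Y)$, and the direct image of line bundles is dominant, by the work of Hitchin [6] and of Beauville, Narasimhan and Ramanan [3]. For étale coverings the direct image map is finite on moduli spaces; see Narasimhan and Ramanan [9] for the cyclic case and Weissmann [12] in general. For an arbitrary covering, Beauville [1], [2] conjectured that the direct image of a general bundle is stable. He proved this for étale coverings, for coverings of small degree, and for line bundles of small Euler characteristic. Coskun, Larson and Vogt [4] proved it for the general covering in each component of the Hurwitz space. Deopurkar and Patel [5] studied the complementary problem, in which the bundle is $\mathcal O_X$ and the covering varies. We know of no earlier lower bound of the present kind that applies to every covering.

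Our answer is not complete. When the numerical condition fails, we determine the dimension only up to the stated error, and we do not know whether it always equals $n^2D$. We obtain Beauville's conjecture only in the cases where we prove dominance (Corollary 4.3).

## 2. Line Bundles on a Correspondence

Let $U$ be a smooth connected projective curve, and let $p_1,p_2:U\times U\to U$ be the projections. By a *correspondence* we mean a reduced curve $Z\subset U\times U$ such that on each component of $Z$ the two projections are finite and have the same degree. The degree of $Z$ over $U$ is denoted $m(Z)$. A *subcurve* is a union of irreducible components, possibly empty.

Let $N$ be a line bundle on $Z$ and $Z'$ a subcurve. The sections of $N$ which vanish on $Z-Z'$ form the line bundle
$$N^{Z'}=N|_{Z'}\otimes\mathcal O\big(-(Z-Z')\big)$$
on $Z'$. For $L\in\operatorname{Pic}(U)$ we put $N_L=N\otimes(L\boxtimes L^{-1})$. This twist has degree zero on each component, so it changes no Euler characteristic.

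A general twist need not have the cohomology predicted by Riemann–Roch. Raynaud [10] observed this for vector bundles, even when one twists by the whole Jacobian. The next result limits the failure in our situation.

**Proposition 2.1.** *Let $Z$ be a correspondence which does not contain the diagonal, let $N$ be a line bundle on $Z$, and let $d\in\mathbb Z$. For general $L\in\operatorname{Pic}^d(U)$,*
$$h^0(Z,N_L)\ \le\ \max_{Z'\subset Z}\Big(\chi(N^{Z'})+m(Z')^2\Big),$$
*where the empty subcurve contributes $0$.*

The main point is the following lemma.

**Lemma 2.2.** *Let $Z\neq\emptyset$ and $N$ be as above and put $m=m(Z)$. Suppose that over a dense open set $\mathcal U\subset\operatorname{Pic}^d(U)$ there is an algebraic family of sections $\theta_L\in H^0(N_L)$, none of which vanishes on a component of $Z$. Then*
$$H^1\big(Z,\,N_L\otimes p_2^*\mathcal O(Q)\big)=0$$
*for general $L$ and a general effective divisor $Q$ of degree $m$.*

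*Proof.* Choose $x\in U$ so that $p_1|_Z$ is étale over $x$, with fibre $(x,x_1),\dots,(x,x_m)$, and so that some $\theta_L$ vanishes at none of these points. As $Z$ does not contain the diagonal, we may also assume that $x_i\ne x$ for all $i$. For general $M\in\operatorname{Pic}^{d+1}(U)$ we then have
$$M(-x_i)\in\mathcal U\quad\text{and}\quad\theta_{M(-x_i)}(x,x_i)\ne0,\qquad i=1,\dots,m.\tag{2.3}$$

Let $q$ vary in $U$. The section $\theta_{M(-q)}$ belongs to $N\otimes\big(M(-q)\boxtimes M^{-1}(q)\big)$. After choosing a basis of the fibre of $N_M$ at $(x,x_i)$, we can therefore regard
$$v_i(q)=\theta_{M(-q)}(x,x_i)$$
as a rational section of $\mathcal O_U(x_i-x)$, regular wherever $M(-q)\in\mathcal U$. View $v_i$ as a rational function. By (2.3) it has a simple pole at $x_i$, and it has no pole at $x_j$ for $j\ne i$. Thus $v_1,\dots,v_m$ are linearly independent, and
$$\det\big(v_i(q_j)\big)\ne0\tag{2.4}$$
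for general points $q_1,\dots,q_m$.

Put $L=M(-x)$ and $Q=q_1+\dots+q_m$, and consider the vector bundle
$$F=p_{1*}\big(N_L\otimes p_2^*\mathcal O(Q)\big)$$
of rank $m$ on $U$. The inclusions
$$N\otimes\big(L(x-q_j)\boxtimes L^{-1}(q_j-x)\big)\ \subset\ N\otimes\big(L(x)\boxtimes L^{-1}(Q)\big)$$
are isomorphisms at the points $(x,x_i)$. They turn the $\theta_{L(x-q_j)}$ into $m$ sections of $F(x)$. By (2.4), the values of these sections at $x$ form a basis of $F(x)|_x$.

This is a non-empty open condition on $(L,q_1,\dots,q_m,x)$. So for general $L$ and $Q$, the evaluation $H^0(F(x))\to F(x)|_x$ is surjective for all but finitely many $x$. For such $x$ the map $H^1(F)\to H^1(F(x))$ is injective. By Serre duality, every section of $F^*\otimes K_U$ vanishes at $x$. Hence $F^*\otimes K_U$ has no non-zero sections, and $H^1(F)=0$. $\square$

*Proof of Proposition 2.1.* Restrict to a dense open set of $\operatorname{Pic}^d(U)$ on which all the numbers $h^0(N_L^{Z'})$ are constant. There these spaces form vector bundles. Let $Z_0$ be the smallest subcurve with $H^0(N_L^{Z_0})=H^0(N_L)$. If $Z_0$ is empty, there is nothing to prove.

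Otherwise a general section of $N_L^{Z_0}$ vanishes on no component of $Z_0$. After shrinking the open set, Lemma 2.2 applies to $(Z_0,N^{Z_0})$, and gives
$$h^0(N_L)\le h^0\big(N_L^{Z_0}\otimes p_2^*\mathcal O(Q)\big)=\chi(N^{Z_0})+m(Z_0)^2.\qquad\square$$

**Remark 2.5.** The order of the error term cannot be improved in this generality. If $Z\subset\mathbb P^1\times\mathbb P^1$ is smooth of bidegree $(m,m)$, $N=\mathcal O_Z$ and $d=0$, then $h^0(N_L)=\chi(N)+(m-1)^2$.

## 3. The Fibres of the Direct Image Map

The fibre of $f_*$ over a bundle $E$ is the affine scheme of $f_*\mathcal O_X$-module structures on $E$. We write $\dim\operatorname{Im}f_*$ for the dimension of the image as a stack. Thus it is $n^2D(X)$ minus the least local dimension of a fibre. If the general direct image is stable, the image in the coarse moduli space has dimension one greater. We call $f_*$ *generically finite* if it is quasi-finite on a dense open substack.

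For a bundle $V$ on $X$, define a sheaf $\mathcal Q_V$ on $Y$ by
$$0\to f_*\mathcal End\,V\to\mathcal End\,f_*V\to\mathcal Q_V\to0.\tag{3.1}$$
The first arrow induces the differential of $f_*$, on infinitesimal automorphisms through $H^0$ and on deformations through $H^1$. Hence the tangent space at $V$ to the fibre has dimension $h^0(\mathcal Q_V)$. Also, $f_*$ is smooth at $V$ if $H^1(\mathcal Q_V)=0$.

**Theorem 3.2.** *For every covering $f$, every $n\ge1$ and every $d$, the direct image map on $\operatorname{Bun}_X(n,d)$ satisfies*
$$n^2D-n(r-1)^2\ \le\ \dim\operatorname{Im}f_*\ \le\ n^2D.$$
*Suppose moreover that an intermediate curve $W_0$ satisfies*
$$D(W)-D(W_0)\ \ge\ \frac{r-1}{n}\,\big|e_W-e_{W_0}\big|\quad\text{for all intermediate curves }W.\tag{3.3}$$
*Then $\dim\operatorname{Im}f_*=n^2D$. In this case the direct image from $X$ to $W_0$ is dominant, and the direct image from its target stack to $Y$ is generically finite.*

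We prepare the proof in two steps.

### 1. The endomorphisms of a direct image

Let $h:U\to Y$ be any covering, and let $\Gamma=U\times_YU$. It is the pullback of the diagonal of $Y\times Y$, and it is a correspondence on $U$. Let $\pi:\Gamma\to Y$ be the projection. For a line bundle $L$ on $U$, duality for $h$ gives
$$\mathcal End\,h_*L=h_*L\otimes h_*(L^{-1}\otimes\omega_{U/Y})=\pi_*(\mathcal M|_\Gamma),\qquad \mathcal M=L\boxtimes(L^{-1}\otimes\omega_{U/Y}).$$
Over a general point of $Y$, the points of $\Gamma$ index the matrix entries of an endomorphism. For a subcurve $C\subset\Gamma$, let
$$\mathcal E_C=\pi_*\big(\mathcal M(C-\Gamma)|_C\big)$$
be the subbundle of endomorphisms supported on $C$.

For a factorisation $U\xrightarrow{a}W\xrightarrow{b}Y$ we have
$$\mathcal E_{U\times_WU}=b_*\mathcal End\,a_*L.\tag{3.4}$$
Indeed, both sides are saturated in $\mathcal End\,h_*L$, and generically both consist of the same block diagonal matrices.

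**Proposition 3.5.** *We have $\chi(\mathcal E_C)=\frac12C^2$. Let $C_1\subset C_2$ be subcurves of $\Gamma$ such that $C_2-C_1$ does not contain the diagonal. Then for general $L$ of any given degree,*
$$h^0(\mathcal E_{C_2}/\mathcal E_{C_1})\le\max_{C_1\subset C\subset C_2}\Big(\tfrac12(C^2-C_1^2)+m(C-C_1)^2\Big),$$
$$h^1(\mathcal E_{C_2}/\mathcal E_{C_1})\le\max_{C_1\subset C\subset C_2}\Big(\tfrac12(C^2-C_2^2)+m(C_2-C)^2\Big).$$

*Proof.* Put $m=m(C)$. The bundle $\mathcal O(\Gamma)|_\Gamma$ is $\pi^*T_Y$, so
$$C\cdot\Gamma=-m\deg h\cdot(2g-2),\qquad \deg\mathcal M|_C=m(2g_U-2)+C\cdot\Gamma.$$
Adjunction gives $\chi(\mathcal O_C)=-\frac12C^2-m(2g_U-2)$. Riemann–Roch now gives $\chi(\mathcal E_C)=\frac12C^2$.

Let $Z=C_2-C_1$. The quotient $\mathcal E_{C_2}/\mathcal E_{C_1}$ is the direct image of $\mathcal M(C_2-\Gamma)|_Z$. This line bundle has the form $N_L$, with $N$ independent of $L$. For $Z'\subset Z$, the subsheaf $N_L^{Z'}$ has direct image $\mathcal E_{C_1+Z'}/\mathcal E_{C_1}$. So the first inequality is Proposition 2.1.

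For the second, $H^1(N_L)$ is dual to $H^0\big((\omega_Z\otimes N^{-1})_{L^{-1}}\big)$. By adjunction,
$$(\omega_Z\otimes N^{-1})^{Z'}=\omega_{Z'}\otimes N^{-1}|_{Z'},$$
and this has Euler characteristic $-\chi(N|_{Z'})$. The direct image of $N_L|_{Z'}$ is $\mathcal E_{C_2}/\mathcal E_C$ with $C=C_2-Z'$. Hence $-\chi(N|_{Z'})=\frac12(C^2-C_2^2)$, and Proposition 2.1 applies again. $\square$

### 2. An étale base change

As in [1], we produce bundles of rank $n$ on $X$ from line bundles on an étale covering. The choice of this covering matters for the error term.

Let $Y_0\to Y$ be the étale covering defined by the subgroup $f_*\pi_1(X)\subset\pi_1(Y)$. Then $f$ factors through $Y_0$, and $\pi_1(X)\to\pi_1(Y_0)$ is surjective. Choose a connected cyclic étale covering $Y'\to Y_0$ of degree $n$. The curve $X'=X\times_{Y_0}Y'$ is connected, and $\nu:X'\to X$ is étale of degree $n$.

Put $\Gamma'=X'\times_YX'$. For $\tau\in\operatorname{Gal}(Y'/Y_0)$, let $P_\tau\subset\Gamma'$ be the preimage of the graph of $\tau$. Since $Y'\to Y$ is étale, there is a decomposition into pairwise disjoint subcurves
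$$\Gamma'=R\ \sqcup\ \coprod_\tau P_\tau .$$
For an intermediate curve $W$ of $f$ which dominates $Y_0$, the curve $A_W=X'\times_WX'$ is contained in $\coprod P_\tau$.

Fix a connected Galois covering $T\to Y$ together with a $Y$-morphism $\sigma':T\to X'$, and put $\sigma=\nu\sigma'$. Let $\Omega$ be the set of the $r$ morphisms $T\to X$ over $Y$. For $S\subset\Omega$, let $\Gamma_S\subset T\times X$ be the sum of the graphs of the elements of $S$, and define
$$\varphi(S)=-\frac{\Gamma_S^2}{2\deg\sigma}.$$
For an intermediate curve $W$, let $B_W\subset\Omega$ consist of the elements which induce the same map $T\to W$ as $\sigma$. We show in Appendix A that $|B_W|=e_W$ and $\varphi(B_W)=D(W)$, and that $\varphi(S)\ge D$ for all $S\ne\emptyset$.

**Lemma 3.6.** *For each $\tau$ there is an inclusion-preserving map $C\mapsto S(C)$, from subcurves of $P_\tau$ to subsets of $\Omega$, such that*
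$$m(C)=|S(C)|,\qquad\tfrac12C^2=-n\,\varphi(S(C)).$$
*If $W$ dominates $Y_0$, then $S(A_W\cap P_\tau)=B_W$.*

*Proof.* The divisor $(\sigma'\times1)^*C$ on $T\times X'$ is a sum of $m(C)$ distinct graphs, and its self-intersection is $\deg\sigma'\cdot C^2$. It lies in $T\times_{Y'}X'$, where $T$ maps to $Y'$ by the map induced by $\sigma'$ followed by $\tau$.

The étale map $1\times\nu$ carries $T\times_{Y'}X'$ isomorphically onto $T\times_{Y_0}X$. It therefore carries our divisor isomorphically onto some $\Gamma_S$ and identifies the two normal bundles. Put $S(C)=S$. Then $\Gamma_S^2=\deg\sigma'\cdot C^2$, and the formula follows from $\deg\sigma=n\deg\sigma'$.

If $W$ dominates $Y_0$, each element of $B_W$ has exactly one lift to $X'$ over the given map $T\to Y'$. This proves the last statement. $\square$

*Proof of Theorem 3.2.* The fibre of $f_*$ through a bundle $V$ contains the fibre through $V$ of the direct image to $W$. The latter has local dimension at least $n^2(D(X)-D(W))$. This gives the upper bound.

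For the lower bound, let $L$ be a general line bundle of degree $d$ on $X'$. Then $V=\nu_*L$ has rank $n$ and degree $d$. Apply the first step to $h=f\nu$. By (3.4),
$$\mathcal Q_V=\mathcal E_{\Gamma'}/\mathcal E_{A_X}=\mathcal E_R\ \oplus\ \bigoplus_\tau\mathcal E_{P_\tau}/\mathcal E_{A_X\cap P_\tau}.\tag{3.7}$$
The diagonal of $X'\times X'$ lies in $A_X$, so Proposition 3.5 applies to every summand.

Let $C$ be a subcurve of $R$ and put $m=m(C)$. Then $m\le nr$, and
$$\tfrac12C^2\le\tfrac12\,C\cdot\Gamma'=-mnr(g-1)\le-m^2 .$$
Hence $H^0(\mathcal E_R)=0$.

By Lemma 3.6, each of the other $n$ summands satisfies
$$h^0\le\max_{\sigma\in S\subset\Omega}\Big(n\big(D(X)-\varphi(S)\big)+(|S|-1)^2\Big)\le n\big(D(X)-D\big)+(r-1)^2 .$$
The fibre through $V$ thus has local dimension at most $n^2(D(X)-D)+n(r-1)^2$. This gives the lower bound.

Now assume (3.3), and write $B_0=B_{W_0}$ and $e_0=e_{W_0}$. Then $D(W_0)=D$. Proposition A.1, applied with both values $c=\pm(r-1)/n$, extends (3.3) to all non-empty subsets:
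$$n\big(\varphi(S)-D\big)\ \ge\ (r-1)\,\big||S|-e_0\big|\ \ge\ \big(|S|-e_0\big)^2 .\tag{3.8}$$

We claim that $W_0$ dominates $Y_0$. Since $Y_0\to Y$ is étale, the graphs of the elements of $B_{Y_0}$ do not meet the other graphs. Therefore
$$D=\varphi(B_0)=\varphi(B_0\cap B_{Y_0})+\varphi(B_0\setminus B_{Y_0}).$$
The first set on the right contains $\sigma$, and $\varphi\ge D>0$ on non-empty sets. So $B_0\subset B_{Y_0}$, which proves the claim.

We can now decompose $\mathcal E_{\Gamma'}/\mathcal E_{A_{W_0}}$ and $\mathcal E_{A_{W_0}}/\mathcal E_{A_X}$ as in (3.7). Apply the first inequality of Proposition 3.5 to $\mathcal E_{P_\tau}/\mathcal E_{A_{W_0}\cap P_\tau}$, and the second to $\mathcal E_{A_{W_0}\cap P_\tau}/\mathcal E_{A_X\cap P_\tau}$. By Lemma 3.6, every term in either maximum has the form
$$n\big(D-\varphi(S)\big)+(|S|-e_0)^2$$
with $\sigma\in S$. By (3.8) no such term is positive. Together with $H^0(\mathcal E_R)=0$, this gives
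$$H^0(\mathcal E_{\Gamma'}/\mathcal E_{A_{W_0}})=0,\qquad H^1(\mathcal E_{A_{W_0}}/\mathcal E_{A_X})=0 .$$

By (3.4), these are the sheaves defined in (3.1) for the coverings $W_0\to Y$ and $X\to W_0$ respectively. So the direct image from $W_0$ to $Y$ is unramified at the image of $V$, and the direct image from $X$ to $W_0$ is smooth at $V$. As the stacks are irreducible, the first map is generically finite and the second is dominant. Finally,
$$h^0(\mathcal Q_V)=\chi(\mathcal E_{A_{W_0}}/\mathcal E_{A_X})=n^2\big(D(X)-D\big),$$
so that $\dim\operatorname{Im}f_*=n^2D$. $\square$

## 4. Dominance and Generic Finiteness

Let $b$ be the degree of the ramification divisor of $f$, and let $b_0=2r(r-1)(g-1)$ be its value for a spectral curve in the cotangent bundle. By Riemann–Hurwitz,
$$D(X)-D(Y)=\tfrac12(b-b_0).$$
We call $f$ *primitive* if $X$ and $Y$ are its only intermediate curves. Every covering of prime degree is primitive. Taking $W_0=X$ or $W_0=Y$ in Theorem 3.2, we obtain the following.

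**Corollary 4.1.** *Let $f$ be any primitive covering. The direct image map on $\operatorname{Bun}_X(n,d)$ is generically finite if*
$$b\le b_0-\frac{2(r-1)^2}{n},$$
*and it is dominant if*
$$b\ge b_0+\frac{2(r-1)^2}{n}.\qquad\square$$

The inequalities $b\le b_0$ and $b\ge b_0$ are necessary for the respective conclusions. For line bundles, the corollary gives generic finiteness whenever $b\le2r(r-1)(g-2)$, and dominance whenever $b\ge2r(r-1)g$. For $n\ge(r-1)^2$, only the value $b=b_0$ is left undecided.

**Corollary 4.2.** *Let $f$ be any covering for which the minimum $D$ is attained at a single curve $W_0$, and let $n\ge(r-1)^2$. Then $\dim\operatorname{Im}f_*=n^2D$. In particular, $f_*$ is dominant if and only if $W_0=Y$, and generically finite if and only if $W_0=X$.*

*Proof.* For $W\ne W_0$, the left side of (3.3) is a positive integer, while the right side is at most $(r-1)^2/n\le1$. $\square$

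**Corollary 4.3.** *Suppose that (3.3) holds with $W_0=Y$. Then the direct image of a general bundle of rank $n$ and degree $d$ is stable, and it has no non-zero nilpotent Higgs field.*

*Proof.* Both properties hold on a dense open substack of the target, the second by Laumon [7]. The map $f_*$ is dominant and its source is irreducible. $\square$

**Example: Coverings with little ramification.** Let $f$ have arbitrary monodromy, and suppose that
$$\tfrac b2\le r(g-1)-\tfrac{r-1}{n}.$$
Riemann–Hurwitz gives $D(W)\ge e_Wr(g-1)$ and $D(X)=r(g-1)+b/2$. For $e_W\ge2$ it follows that
$$D(W)-D(X)\ge(e_W-1)\big(r(g-1)-\tfrac b2\big)\ge(e_W-1)\,\tfrac{r-1}{n}.$$
So (3.3) holds with $W_0=X$, and $f_*$ is generically finite.

**Example: A tower of double coverings.** Let $g=3$ and $n=1$. Let $W\to Y$ be a double covering with two branch points, and let $X\to W$ be a double covering with $2k\ge26$ general branch points. Then $W$ is the only proper intermediate curve, and
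$$D(Y)=32,\qquad D(W)=20,\qquad D(X)=10+k .$$
Condition (3.3) holds with $W_0=W$, so the image has dimension $20$ for every such $k$. Here $f_*$ is neither dominant nor generically finite.

## Appendix A. The Minimum of the Function $\varphi$

We keep the notation $T$, $\Omega$, $\sigma$, $\varphi$ and $B_W$ of Section 3. The group $G=\operatorname{Gal}(T/Y)$ acts transitively on $\Omega$. Recall that a non-empty subset $B\subset\Omega$ is a *block* if each of its translates is equal to $B$ or disjoint from $B$. By Galois theory, the blocks containing $\sigma$ are exactly the sets $B_W$, and $|B_W|=e_W$.

The divisor $\Gamma_{B_W}$ is the pullback of $X\times_WX$ under $\sigma\times1$. In turn, $X\times_WX$ is the pullback of the diagonal of $W\times W$ under a map of degree $e_W^2$. Hence
$$\varphi(B_W)=-\tfrac12\,e_W^2(2-2g_W)=D(W).$$

The proof below is the argument by "atoms" which Mader [8] and Watkins [11] used for the connectivity of transitive graphs.

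**Proposition A.1.** *For every real number $c$,*
$$\min_{\emptyset\ne S\subset\Omega}\big(\varphi(S)+c|S|\big)=\min_W\big(D(W)+c\,e_W\big).$$

*Proof.* Put $\psi(S)=\varphi(S)+c|S|$. This function is $G$-invariant, since $G$ acts by automorphisms of $T\times X$. For any two subsets,
$$\psi(S)+\psi(S')-\psi(S\cup S')-\psi(S\cap S')=\frac{\Gamma_{S\setminus S'}\cdot\Gamma_{S'\setminus S}}{\deg\sigma}\ \ge\ 0,$$
because the two divisors on the right are effective and have no common component.

Among the non-empty subsets on which $\psi$ is minimal, choose one, $B$, of least cardinality. Suppose that a translate $B'$ meets $B$. Then
$$\psi(B\cap B')\le\psi(B)+\psi(B')-\psi(B\cup B')\le\psi(B).$$
By the choice of $B$ this forces $B'=B$. Thus $B$ is a block. After a translation it contains $\sigma$, so it is one of the sets $B_W$. $\square$

## References

1. A. Beauville, *On the stability of the direct image of a generic vector bundle*, unpublished note, 2000.
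2. A. Beauville, *Vector bundles on curves and theta functions*, in Moduli Spaces and Arithmetic Geometry, Adv. Stud. Pure Math. **45** (2006), 145–156.
3. A. Beauville, M. S. Narasimhan and S. Ramanan, *Spectral curves and the generalised theta divisor*, J. Reine Angew. Math. **398** (1989), 169–179.
4. I. Coskun, E. Larson and I. Vogt, *Generic Beauville's conjecture*, arXiv:2307.04730.
5. A. Deopurkar and A. Patel, *Vector bundles and finite covers*, arXiv:1608.01711.
6. N. Hitchin, *Stable bundles and integrable systems*, Duke Math. J. **54** (1987), 91–114.
7. G. Laumon, *Un analogue global du cône nilpotent*, Duke Math. J. **57** (1988), 647–671.
8. W. Mader, *Minimale $n$-fach kantenzusammenhängende Graphen*, Math. Ann. **191** (1971), 21–28.
9. M. S. Narasimhan and S. Ramanan, *Generalised Prym varieties as fixed points*, J. Indian Math. Soc. **39** (1975), 1–19.
10. M. Raynaud, *Sections des fibrés vectoriels sur une courbe*, Bull. Soc. Math. France **110** (1982), 103–125.
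11. M. E. Watkins, *Connectivity of transitive graphs*, J. Combin. Theory **8** (1970), 23–29.
12. D. Weissmann, *Stratifying the moduli space of stable vector bundles by decomposition type*, arXiv:2308.06778.
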